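# A case-free proof of the minimality criterion for the Brink–Howlett automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkinson and Yau determined the Coxeter systems whose Brink–Howlett automaton is minimal, proving a conjecture of Hohlweg, Nadeau and Williams. Their proof examines the affine and compact hyperbolic diagrams separately. We give a short uniform proof, with no classification and no computation in any particular root system. The main observation is that every cut vertex of a minimal non-spherical diagram produces a redundant state.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter graph $\Gamma$. As in [PY], *subgraph* means the induced labelled subgraph on a subset of $S$, and we identify the subset with the subgraph. A subset $J$ is *spherical* if $W_J=\langle J\rangle$ is finite.

Let $\mathscr E$ be the set of elementary roots, $\Phi^+_{\rm sph}$ the set of positive roots with spherical support, and $\mathcal A_{BH}$ the Brink–Howlett automaton for the language of reduced words. Definitions are recalled in §2. Let $\mathscr X$ be the set of connected Coxeter graphs of affine or compact hyperbolic type that have neither circuits nor infinite bonds.

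**Theorem** (Parkinson–Yau [PY, Theorem 1]). *The following are equivalent.*

1. *$\mathcal A_{BH}$ is minimal.*
2. *$\Gamma$ has no subgraph in $\mathscr X$.*
3. *$\mathscr E=\Phi^+_{\rm sph}$.*

**Previous work.** Eriksson [Er] and Headley [He] proved minimality in type $\tilde A_n$. Hohlweg, Nadeau and Williams [HNW] conjectured (1)⇔(3), proved (3)⇒(1), and settled several families, including all systems of rank 3. To my knowledge, [PY] contains the only proof of the full theorem. Its main steps are:

- for affine graphs, a computation with the highest root in a crystallographic realisation;
- for compact hyperbolic graphs, a graph-by-graph check of inner products;
- for (2)⇒(3), an analysis of Coxeter trees by edge labels, branch points and arm lengths.

**What is new.** The theorem is theirs; the contribution here is a proof without these three steps. We use only that the members of $\mathscr X$ are the *minimal* non-spherical graphs that are trees with finite labels.

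The first two steps are replaced by one observation. If $t$ is any cut vertex of such a tree $K$, then a root supported in $K\setminus\{t\}$ misses a whole branch at $t$. It therefore lies, together with $\alpha_t$, in a finite root subsystem, and there is no dominance in a finite subsystem. The third step is replaced by passing to a minimal non-spherical subset.

We keep from [PY, Lemma 2.1] the idea of comparing the elements $w_J$ and $tw_J$. Like [PY], we use Brink's lemma on supports. Both are proved below, as is (3)⇒(1). Apart from the construction of the automaton, no result about elementary roots is assumed.

## 2. Definitions and textbook facts

**Roots.** Let $V$ have basis $(\alpha_s)_{s\in S}$ and form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m(s,t))$, with the usual action of $W$. The roots are the vectors $w\alpha_s$. Each is positive or negative, and $\Phi^+$ is the set of positive ones. The reflection in a root $\beta$ is $s_\beta v=v-2\langle v,\beta\rangle\beta$. Write $\Phi_J$ for the set of roots with support contained in $J$, write $\Phi_J^+=\Phi_J\cap\Phi^+$, and put
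$$N(w)=\{\alpha\in\Phi^+ : w\alpha<0\}.$$
We freely use the following facts; see [Hu, Chapter 5] and [BB, Chapters 2–4].

**(F1)** $\ell(ws)<\ell(w)$ if and only if $w\alpha_s<0$. Also $N(s)=\{\alpha_s\}$ and $|N(w)|=\ell(w)$. More generally, $\ell(wx^{-1})=|N(w)\,\triangle\,N(x)|$.

**(F2)** $\Phi_J=W_J\{\alpha_s:s\in J\}$, and consequently every root has connected support. If $x\in W_J$, then $N(x)\subseteq\Phi_J^+$.

**(F3)** $\Phi_J$ is finite if and only if $J$ is spherical. In that case the longest element $w_J$ of $W_J$ is an involution, and $N(w_J)=\Phi_J^+$.

**The class $\mathscr X$.** A set is *minimal non-spherical* if it is not spherical but all its proper subsets are. Such a set is connected. It is standard that these are exactly the connected graphs of affine or compact hyperbolic type [Hu, §§2.6, 6.4, 6.8]. The appendix gives the short linear-algebra proof. Thus
$$K\in\mathscr X\iff K\text{ is minimal non-spherical and is a tree with finite labels.}\tag{X}$$
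The list of the members of $\mathscr X$ displayed in [PY] can be read from the classical tables [Hu, §§2.5, 6.9]. We never use it.

**The automaton.** A positive root $\beta$ *dominates* a positive root $\gamma$ if every set $N(w)$ containing $\beta$ contains $\gamma$. It is *elementary* if it dominates only itself. Put $\mathscr E(w)=N(w)\cap\mathscr E$.

The states of $\mathcal A_{BH}$ are the sets $\mathscr E(w)$. All are accepting, the initial state is $\varnothing$, and there is a transition $\mathscr E(w)\xrightarrow{s}\mathscr E(ws)$ whenever $\alpha_s\notin\mathscr E(w)$. This finite automaton recognises the reduced words ([BH]; see [BB, §4.8]).

The words accepted from the state $\mathscr E(w)$ are the reduced words of those $v$ with $\ell(wv)=\ell(w)+\ell(v)$. By (F1), these $v$ are the inverses of the elements of
$$C(w)=\{x\in W : N(x)\cap N(w)=\varnothing\}.$$
All states are reachable. By the Myhill–Nerode theorem [Ep, Theorem 1.2.9], the automaton is therefore minimal exactly when distinct states accept distinct sets of words. So condition (1) says:
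$$C(u)=C(v)\ \Longrightarrow\ \mathscr E(u)=\mathscr E(v)\qquad\text{for all }u,v\in W.\tag{M}$$

## 3. Two lemmas

Both lemmas are known. We prove them to keep the argument self-contained. The first says that there is no dominance inside a finite parabolic subsystem (compare [BH]).

**Lemma 1.** *Let $\beta\ne\gamma$ be positive roots. If $u\beta,u\gamma\in\Phi_I$ for some $u\in W$ and some spherical $I$, then $\beta$ does not dominate $\gamma$. In particular, $\Phi^+_{\rm sph}\subseteq\mathscr E$.*

*Proof.* Multiplying $u$ on the left by an element of $W_I$, we may assume that $u\beta=\alpha_s$ with $s\in I$. Put $w=su$ if $u\gamma>0$, and $w=w_Iu$ if $u\gamma<0$. In both cases $w\beta<0$ and $w\gamma>0$.

For the last assertion, a root dominated by $\beta\in\Phi_I^+$ lies in $N(w_I)=\Phi_I^+$, so the first assertion applies with $u=1$. ∎

The second lemma is due to Brink [Br]. The proof is the usual induction on depth (compare [Ca]).

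**Lemma 2.** *If $\beta$ is elementary, then its support is a tree with finite labels, and its nonzero coefficients are at least $1$.*

*Proof.* We induct on $\ell(s_\beta)$. Simple roots satisfy the claim, so let $\beta$ be non-simple. Choose $s\in S$ with $s_\beta\alpha_s<0$. Then $c=\langle\beta,\alpha_s\rangle$ is positive, and $\gamma=s\beta$ is a positive root with
$$\beta=\gamma+2c\alpha_s,\qquad \langle\gamma,\alpha_s\rangle=-c.$$
Since $s_\beta\alpha_s\neq-\alpha_s$, we also have $ss_\beta\alpha_s<0$. So (F1) gives
$$\ell(s_\gamma)=\ell(ss_\beta s)<\ell(ss_\beta)=\ell(s_\beta s)<\ell(s_\beta).$$

*The root $\gamma$ is elementary.* It does not dominate $\alpha_s$, because $s_\gamma\gamma<0$ and $s_\gamma\alpha_s=\alpha_s+2c\gamma>0$. If it dominated some $\eta\ne\gamma,\alpha_s$, then $\beta$ would dominate the positive root $s\eta\ne\beta$. Hence the induction hypothesis applies to $\gamma$.

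*We have $c<1$.* Since $\beta$ does not dominate $\alpha_s$, some $w$ has $w\beta<0$ and $w\alpha_s>0$. The finite set $N(ws)$ contains $\gamma$ and $\alpha_s$, and hence every root $a\gamma+b\alpha_s$ with $a,b\ge0$. Take such a root with $a+b$ maximal, and suppose $c\ge1$. Then $1=a^2+b^2-2abc\le(a-b)^2$, so $a\neq b$. If $a>b$, applying $s$ replaces $b$ by $2ca-b>b$. If $b>a$, applying $s_\gamma$ replaces $a$ by $2cb-a>a$. Both contradict maximality.

Now if $s\in\operatorname{supp}\gamma$, the claim for $\beta$ follows at once from the claim for $\gamma$. Otherwise, writing $\gamma=\sum\gamma_r\alpha_r$, we have
$$c=\sum_{r\in\operatorname{supp}\gamma}\gamma_r\cos\frac{\pi}{m(r,s)}.$$
Each neighbour of $s$ in $\operatorname{supp}\gamma$ contributes at least $\frac12$, and at least $1$ if its bond with $s$ is infinite. The other terms vanish. Since $0<c<1$, there is exactly one such neighbour and its bond is finite. So $\operatorname{supp}\beta$ is again a tree with finite labels, and the new coefficient $2c$ is at least $1$. ∎

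## 4. Proof of the theorem

### (1)⇒(2)

Suppose that $\Gamma$ has a subgraph $K\in\mathscr X$. By (X), $K$ is a non-spherical tree with finite labels, so it has at least three vertices. Let $t$ be **any** vertex of $K$ that is not a leaf. Then $J=K\setminus\{t\}$ is spherical and disconnected. Put $\beta=w_J\alpha_t$, a positive root outside $\Phi_J$. By (F1) and (F3),
$$N(w_J)=\Phi_J^+,\qquad N(tw_J)=\Phi_J^+\sqcup\{\beta\}.$$

*The root $\beta$ is elementary.* Suppose it dominates $\gamma\ne\beta$. Then $\gamma\in N(tw_J)$, so $\gamma\in\Phi_J$ and $w_J\gamma\in\Phi_J$. The support of $w_J\gamma$ is connected and $J$ is not, so
$$I=\operatorname{supp}(w_J\gamma)\cup\{t\}$$
is a proper subset of $K$. Hence $I$ is spherical. But $\Phi_I$ contains both $w_J\gamma$ and $w_J\beta=\alpha_t$, contradicting Lemma 1.

*We have $C(w_J)=C(tw_J)$.* Otherwise some $x$ is positive on $\Phi_J^+$ and has $x\beta<0$. Since $w_J\Phi_J^+=-\Phi_J^+$ and $w_J\alpha_t=\beta$, this gives $xw_J\alpha_s<0$ for every $s\in K$. Then the finite set $N(xw_J)$ contains the infinite set $\Phi_K^+$, a contradiction.

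Since $\beta\in\mathscr E(tw_J)\setminus\mathscr E(w_J)$, condition (M) fails.

### (2)⇒(3)

Suppose $\mathscr E\ne\Phi^+_{\rm sph}$. By Lemma 1, some elementary root has non-spherical support. Choose a minimal non-spherical subset $K$ of this support. It is connected, so by Lemma 2 it is a tree with finite labels. By (X), $K\in\mathscr X$.

### (3)⇒(1)

Suppose $C(u)=C(v)$, and let $J$ be spherical. Choose $x\in W_J$ with $\ell(ux^{-1})$ maximal. By (F1), $ux^{-1}\alpha_s<0$ for all $s\in J$, so $ux^{-1}$ reverses the sign of every root in $\Phi_J$. Thus $x\alpha$ and $u\alpha$ have opposite signs for all $\alpha\in\Phi_J^+$. With (F2), this gives
$$N(x)=\Phi_J^+\setminus N(u).$$
Hence $x\in C(u)=C(v)$, which says that $N(v)\cap\Phi_J^+\subseteq N(u)$. This holds for every spherical $J$, so (3) gives $\mathscr E(v)\subseteq\mathscr E(u)$. By symmetry the two sets are equal, and (M) holds. ∎

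**Remark.** Sections 3 and 4 use neither the finiteness of $S$ nor that of $\mathscr E$. They therefore also prove the infinite-rank version noted at the end of [PY], in which minimality is interpreted as (M).

## Appendix. The standard fact behind (X)

For $K\subseteq S$ with $|K|=n$, let $V_K$ be the span of $\{\alpha_s:s\in K\}$. Recall that $K$ is spherical if and only if the form is positive definite on $V_K$ [Hu, §6.4].

A connected $K$ is *affine* if the form on $V_K$ is positive semidefinite and degenerate. It is *compact hyperbolic* if the form has signature $(n-1,1)$ and the fundamental chamber is a compact hyperbolic simplex. The latter means that the basis $(\omega_s)$ dual to $(\alpha_s)$ lies in one of the two components of $\{v\in V_K:\langle v,v\rangle<0\}$.

**Fact.** *$K$ is minimal non-spherical if and only if it is connected and either affine or compact hyperbolic.*

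*Proof.* Let $|v|$ be obtained from $v$ by taking absolute values of the coordinates. Then $\langle|v|,|v|\rangle\le\langle v,v\rangle$.

Let $K$ be minimal non-spherical, and hence connected. The form is positive definite on each hyperplane $V_{K\setminus\{s\}}$ but not on $V_K$. So either $K$ is affine or the signature is $(n-1,1)$. In the second case $\langle\omega_s,\omega_s\rangle<0$, because $\omega_s^\perp=V_{K\setminus\{s\}}$. Take $v$ with $\langle v,v\rangle<0$. Since $\langle\omega_s,|v|\rangle\ge0$, every $\omega_s$ lies in the component opposite to that of $|v|$. So $K$ is compact hyperbolic.

Conversely, in either type $K$ is not spherical, and we must show that each $V_{K\setminus\{s\}}$ is positive definite. In the compact hyperbolic case this holds because it equals $\omega_s^\perp$. In the affine case, let $v\ne0$ satisfy $\langle v,v\rangle=0$. Then $|v|$ is isotropic too, so it lies in the radical. If its support were not all of $K$, some $s\in K$ outside the support would be adjacent to it, giving $\langle|v|,\alpha_s\rangle<0$. This is impossible, so $v$ lies in no $V_{K\setminus\{s\}}$. ∎
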